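\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm, xcolor}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Dfn}[1]{\emph{\color{blue}#1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\dr}{dr}
\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}

\title[Global dimension of Nakayama algebras and height of Dyck paths]{On the global dimension of Nakayama algebras and the height of Dyck paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Kl\'asz, Marczinzik, Mellit, Rubey and Stump proved that the global
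  dimension of connected linear Nakayama algebras is distributed like
  the height of Dyck paths.  We give a short proof by induction.  It
  compares two reductions, the passage to second syzygies and the
  deletion of peaks, whose fibres turn out to be indexed by the same
  compositions.  This yields a single bijection that takes the global
  dimension to the height, and also the number of relations to the
  number of double rises.  We add a direct proof of their formula for
  the global dimension of sincere Nakayama algebras.
\end{abstract}

\maketitle

\section{Introduction}

The \Dfn{global dimension} of an algebra is the least upper bound for
the lengths of the minimal projective resolutions of its modules.  For
Nakayama algebras, whose indecomposable modules are uniserial, these
resolutions can be computed by iterating a monotone map on the
integers, as was done by Gustafson~\cite{Gus}.  Their global dimension
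is therefore a combinatorial statistic, and one may ask for its
distribution.

A \Dfn{connected linear Nakayama algebra} with $n=m+1$ simple modules
is a quotient, by an admissible ideal, of the path algebra over a
field~$K$ of the quiver
\[
  0 \xrightarrow{\ \alpha_1\ } 1 \xrightarrow{\ \alpha_2\ } \cdots
  \xrightarrow{\ \alpha_m\ } m .
\]
There are as many such algebras as Dyck paths of semilength~$m$.
Marczinzik, Rubey and Stump~\cite[Theorem~4.2]{MRS} matched those of
global dimension two with the paths of height two.  Kl\'asz,
Marczinzik, Mellit, Rubey and Stump~\cite[Theorem~1.1]{KMMRS} then
showed that
\begin{equation}\label{eq:main}
  \sum_A q^{\gldim(A)} = \sum_P q^{\height(P)},
\end{equation}
with $A$ running through the connected linear Nakayama algebras with
$n$ simple modules and $P$ through the Dyck paths of semilength $n-1$.

Their proof is the only earlier one that we know.  It encodes products
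of such algebras as ordered trees, and turns the bound $\gldim\le g$
into a condition on sibling subtrees by a case analysis involving the
parity of~$g$.  For each~$g$ separately, it then cuts trees and paths
into matching pieces.  Finally, it recovers the connected algebras by
generating functions.

The aim of this article is to prove~\eqref{eq:main} by one induction,
which needs no trees, parity cases or generating functions.  The
induction carries a second statistic along, and so it gives more.
Write $\rel(A)$ for the number of minimal relations of~$A$, and
$\dr(P)$ for the number of pairs of consecutive up steps of~$P$.

\begin{theorem}\label{thm:main}
  For every $m\ge0$ there is a bijection $\Theta$ from the connected
  linear Nakayama algebras with $m$ arrows to the Dyck paths of
  semilength~$m$ such that
  \[
    \height(\Theta(A))=\gldim(A)
    \qquad\text{and}\qquad
    \dr(\Theta(A))=\rel(A).
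  \]
  In particular, \eqref{eq:main} holds for every $n\geq 1$.
\end{theorem}

The idea is as follows.  Passing to second syzygies lowers the global
dimension by two and leaves a product of connected algebras.  Deleting
all peaks of a Dyck path, and then the first and last step of each
remaining arch, lowers the height by two and leaves a sequence of Dyck
paths.  We show that the two operations can be undone in the same
number of ways.

Both operations are known.
\begin{enumerate}
\item The first is Sen's syzygy filtration~\cite{Sen}.  He proved the
  drop by two for cyclic Nakayama algebras, and
  Shen~\cite[Section~3]{She} extended the construction to all Nakayama
  algebras.  Sen, Todorov and Zhu~\cite{STZ} describe the cyclic
  algebras with a prescribed reduction.  Marczinzik and Sen~\cite{MS}
  count the relation systems of extremal global dimension as solutions
  of chains of inequalities, a technique that we use in
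  Lemma~\ref{lem:algebras}.
\item Deleting peaks is the classical operation of cutting the leaves
  off a plane tree, see for example~\cite{HHKP}.
\end{enumerate}
Our contribution is the comparison of the two.  We prove everything
that we need about them, and use only textbook facts about modules.

The second result of~\cite{KMMRS} concerns \Dfn{sincere} Nakayama
algebras, in which each indecomposable projective module has all
simple modules as composition factors.  The proof given there relies
on theorems about resolution quivers and about the parity of
projective dimensions.  In Section~\ref{sec:sincere}, which is
independent of Section~\ref{sec:linear}, we obtain it directly from
the formula for syzygies.

\begin{theorem}[{\cite[Theorem~1.2]{KMMRS}}]\label{thm:sincere}
  The global dimension of a sincere Nakayama algebra with $n$ simple
  modules is finite precisely when exactly one indecomposable
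  projective module has dimension~$n$.  It then equals $2d$, where $d$
  is the bounce count of the associated Dyck path.
\end{theorem}

\section{Preliminaries on algebras and paths}\label{sec:prelim}

\subsection{Modules and relations}

The facts in this subsection are standard, see \cite[Chapter~V]{ASS}
and~\cite{ARS}.  Let $A$ be a Nakayama algebra given by a quiver with
vertices $0,\dots,n-1$ and relations, and let $J$ be its radical.  It
is determined by its \Dfn{Kupisch series} $[c_0,\dots,c_{n-1}]$, where
$c_x=\dim e_xA$, or equivalently by the weakly increasing function
\[
  f_A(x)=x+c_x .
\]
For $x<y\le f_A(x)$ we write $[x,y)$ for the module
$e_xA/e_xJ^{y-x}$, and we put $[x,x)=0$.  The simple modules are
$S_x=[x,x+1)$.  The projective cover of a non-zero module $[x,y)$ is
$e_xA=[x,f_A(x))$, so its syzygy is
\begin{equation}\label{eq:syzygy}
  \Omega[x,y)=[y,f_A(x)).
\end{equation}
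The global dimension of $A$ is the maximum of the $\pdim S_x$, see
\cite[Proposition~I.5.1]{ARS}.

By a \Dfn{product} we mean an ordered product
$B=B_1\times\dots\times B_k$ of $k\ge0$ connected linear Nakayama
algebras, with their Kupisch series concatenated.  The functions $f_B$
of the products with $r$ simple modules are exactly the weakly
increasing maps $f\colon\{0,\dots,r-1\}\to\{1,\dots,r\}$ with $f(i)>i$
for all~$i$.  The factors end at the vertices with $f(i)=i+1$.  We
have $\gldim(B)=\max_t\gldim(B_t)$, which we take to be $-1$ for the
empty product.

Now let $A$ be connected and linear with $m$ arrows.  Its \Dfn{minimal
relations} are the minimal paths that vanish in~$A$.  We list them as
$\alpha_{u_i}\alpha_{u_i+1}\cdots\alpha_{v_i}$ for
$0\le i<r=\rel(A)$.  Each has length at least two and none contains
another, so that
\begin{equation}\label{eq:relations}
  1\le u_0<\dots<u_{r-1},\qquad v_0<\dots<v_{r-1}\le m,\qquad u_i<v_i .
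\end{equation}
Every solution of~\eqref{eq:relations} belongs to exactly one algebra.
Note that $r<m$ if $m\ge1$.  Put $v_r=m+1$.  A path starting at~$x$
vanishes as soon as it contains the first relation with $u_j>x$, whence
\begin{equation}\label{eq:f}
  f_A(x)=v_{\#\{j\,:\,u_j\le x\}}\qquad\text{for $0\le x\le m$.}
\end{equation}

\subsection{Dyck paths}

A \Dfn{Dyck path} of semilength $r$ is a word in $r$ up steps $\U$ and
$r$ down steps $\D$ in which no prefix has more down steps than up
steps.  The \Dfn{level} reached by a prefix is its number of up steps
minus its number of down steps, and the \Dfn{height} of the path is
the largest level reached.  A \Dfn{double rise} is an occurrence of
$\U\U$, and a \Dfn{peak} is an occurrence of $\U\D$.  Thus a Dyck path
$W$ of semilength $r$ has $r-\dr(W)$ peaks.  A peak is \Dfn{high} if
it does not start at level~$0$.  Every Dyck path is uniquely a
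concatenation of \Dfn{arches}
$\U P_1\D\cdots\U P_k\D$, with $k\geq0$ and Dyck paths $P_1,\dots,P_k$.

We number the up steps of a path from $0$, and likewise the down
steps.  For a product $B$ with $r$ simple modules, let $w(B)$ be the
Dyck path of semilength $r$ in which down step $i$ is preceded by
exactly $f_B(i)$ up steps.  Its arches are $w(B_1),\dots,w(B_k)$.  Let
$s(B)$ be the number of high peaks of $w(B)$.

The peaks of $w(B_t)$ correspond to the distinct values of $f_{B_t}$.
By~\eqref{eq:f} there are $\rel(B_t)+1$ of them.  All of them are high
unless $w(B_t)=\U\D$, that is, unless $B_t=K$.  Therefore
\begin{equation}\label{eq:s}
  s(B)=\sum_{t\,:\,B_t\ne K}\bigl(\rel(B_t)+1\bigr).
\end{equation}

\section{The global dimension of linear Nakayama algebras}
\label{sec:linear}

In this section $m\ge1$.  We write $\mathcal C(N,k)$ for the set of
$k$-tuples of non-negative integers with sum~$N$.  It is empty if
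$N<0$.

Let $A$ be a connected linear Nakayama algebra with $m$ arrows and
with $r$ relations as in~\eqref{eq:relations}.  Its \Dfn{reduction} is
the product $A'$ with $r$ simple modules defined by
\[
  f_{A'}(i)=\#\{j : u_j\le v_i\}\qquad\text{for $0\le i<r$.}
\]
This function is weakly increasing, and $i<f_{A'}(i)\le r$ because
$u_i<v_i$.  The next lemma is the linear version of
\cite[Theorem~A(iv)]{Sen}.

\begin{lemma}\label{lem:reduction}
  We have $\gldim(A)=\gldim(A')+2$.
\end{lemma}
\begin{proof}
  By~\eqref{eq:f} we have $f_A(v_i)=v_{f_{A'}(i)}$.  Hence,
  by~\eqref{eq:syzygy}, sending the $A'$-module $[i,j)$ to the
  $A$-module $[v_i,v_j)$ commutes with~$\Omega$.  It takes non-zero
  modules to non-zero modules, so it preserves projective dimensions.

  The $A$-module $S_m$ is projective.  For $x<m$ we have
  $\Omega S_x=[x+1,f_A(x))\neq0$ and $\Omega^2S_x=[f_A(x),f_A(x+1))$.
  If $x+1=u_i$, then $\Omega^2S_x=[v_i,v_{i+1})$ is the image of the
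  simple $A'$-module $[i,i+1)$, and so
  $\pdim_AS_x=\pdim_{A'}[i,i+1)+2$.  For the other $m-r\geq1$ values
  of~$x$ we have $\Omega^2S_x=0$ and $\pdim_AS_x=1$.  Taking the
  maximum proves the claim, also when $r=0$.
\end{proof}

The reduction remembers only how the $u_j$ and the $v_i$ are
interleaved.  To recover $A$ we need the distances between them.

\begin{lemma}\label{lem:algebras}
  Let $B$ be a product with $r$ simple modules.  The connected linear
  Nakayama algebras $A$ with $m$ arrows and $A'=B$ are in bijection
  with $\mathcal C(m+s(B)-2r,\,2r+1)$.
\end{lemma}
\begin{proof}
  Given integers $u_i,v_i$ for $0\le i<r$, label up step $i$ of $w(B)$
  by~$u_i$ and down step $i$ by~$v_i$.  Let $z_1,\dots,z_{2r}$ be the
  labels from left to right, and put $z_0=0$ and $z_{2r+1}=m+1$.  The
  integers $u_i,v_i$ define an algebra with reduction $B$ if and only
  if they satisfy~\eqref{eq:relations} and
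  \begin{equation}\label{eq:interleave}
    u_j\le v_i\iff\text{up step $j$ precedes down step $i$.}
  \end{equation}
  We claim that these conditions are equivalent to
  \begin{equation}\label{eq:chain}
    z_0\le z_1\le\dots\le z_{2r+1},\quad
    \text{with equalities only at high peaks of $w(B)$.}
  \end{equation}

  Indeed, \eqref{eq:relations} and~\eqref{eq:interleave} show that $z$
  increases weakly, with equalities only at peaks.  A peak that is not
  high carries labels $u_i,v_i$ with the same index, and $u_i<v_i$.
  This gives~\eqref{eq:chain}.

  Conversely, under~\eqref{eq:chain} the labels lie between $1$
  and~$m$, and two steps have the same label only if together they
  form a high peak.  So the $u_j$ and the $v_i$ increase strictly, and
  \eqref{eq:interleave} holds.  Up step $i$ precedes down step $i$, and
  these two steps cannot form a high peak, so $u_i<v_i$.

  Now take the $2r+1$ differences $z_{k+1}-z_k$ and subtract $1$ from
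  each one that is not at a high peak.  By~\eqref{eq:chain} we obtain
  arbitrary non-negative integers with sum
  $(m+1)-(2r+1-s(B))=m+s(B)-2r$.
\end{proof}

We turn to paths.  Let $P'$ be the Dyck path obtained from $P$ by
deleting all its peaks simultaneously.  Its semilength is $\dr(P)$,
which is less than $m$ if $P$ has semilength~$m$.

\begin{lemma}\label{lem:paths}
  Let $W$ be a Dyck path of semilength~$r$.  The Dyck paths $P$ of
  semilength $m$ with $P'=W$ are in bijection with
  $\mathcal C(m+\dr(W)-2r,\,2r+1)$.  All of them have height
  $\height(W)+1$.
\end{lemma}
\begin{proof}
  These paths arise from $W$ by inserting a power of $\U\D$ at each of
  its $2r+1$ lattice points, with $m-r$ peaks inserted in total.  The
  only restriction is that the top of each peak of $W$ receives at
  least one, so that the peaks of $P$ are exactly the inserted ones.
  This accounts for $r-\dr(W)$ peaks, and the remaining $m+\dr(W)-2r$
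  are distributed freely.

  A peak inserted at level $\ell$ reaches level $\ell+1$.  A highest
  point of $W$ does receive a peak, since it is either the top of a
  peak or the only point of~$W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We use induction on the number of arrows, and start by sending $K$
  to the empty path.  Let $m\ge1$.  For a product
  $B=B_1\times\dots\times B_k$ with $r<m$ simple modules, put
  \[
    \widehat\Theta(B)=\U\,\Theta(B_1)\,\D\;\cdots\;\U\,\Theta(B_k)\,\D .
  \]
  By induction and the decomposition into arches, $\widehat\Theta$ is
  a bijection from the products with $r$ simple modules to the Dyck
  paths of semilength~$r$.  Enclosing a path between $\U$ and $\D$
  raises its height by one.  It also creates one double rise, unless
  the path is empty.  With~\eqref{eq:s} we get
  \[
    \height(\widehat\Theta(B))=\gldim(B)+1
    \qquad\text{and}\qquad
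    \dr(\widehat\Theta(B))=s(B).
  \]

  By the second equality and Lemmas~\ref{lem:algebras}
  and~\ref{lem:paths}, the algebras $A$ with $m$ arrows and $A'=B$ are
  indexed by the same tuples as the paths $P$ of semilength $m$ with
  $P'=\widehat\Theta(B)$.  Let $\Theta(A)$ be the path with the same
  tuple as~$A$.  As $B$ ranges over the products with fewer than $m$
  simple modules, every algebra and every path occurs exactly once, so
  $\Theta$ is a bijection.  Finally, $\dr(\Theta(A))=r=\rel(A)$, and
  Lemmas~\ref{lem:paths} and~\ref{lem:reduction} give
  \[
    \height(\Theta(A))=\height(\widehat\Theta(B))+1=\gldim(B)+2=\gldim(A).
    \qedhere
  \]
\end{proof}

\begin{example}
  Take the algebra $A$ with Kupisch series $[5,6,5,4,4,3,3,3,2,3,2,1]$
  from~\cite{KMMRS}, which has global dimension~$4$.  Here $m=11$,
  $u=(1,4,6,7,9)$ and $v=(5,7,8,9,10)$.  Its reduction $B$ has Kupisch
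  series $[2,3,2,2,1]$, and the labelled path $w(B)$ is
  \[
    \U_1\,\U_4\,\D_5\,\U_6\,\U_7\,\D_7\,\D_8\,\U_9\,\D_9\,\D_{10}.
  \]
  The tuple of $A$ is therefore $(0,2,1,0,0,0,0,0,0,0,1)$.  Next,
  $B'=K\times K$ and the tuple of $B$ is zero.  Hence
  $\Theta(B)=\U\U\D\D\U\U\D\D$ and
  $\widehat\Theta(B)=\U\U\U\D\D\U\U\D\D\D$.  Inserting the two
  compulsory peaks and the four prescribed by the tuple of $A$ gives
  \[
    \Theta(A)=\U\,(\U\D)^2\,\U\,(\U\D)\,\U\,(\U\D)\,\D\D\U\U\,(\U\D)\,\D\D\D\,(\U\D).
  \]
  This path has height $4$ and five double rises.
\end{example}

\begin{remark}
  In~\cite[Section~3]{KMMRS}, products $B$ with $n$ simple modules are
  identified with ordered trees on $n+1$ naturally labelled vertices,
  and $\gldim(B)+1$ with the largest distance between two consecutively
  labelled vertices.  Rubey~\cite{Rub} asked for an explicit bijection
  from these trees to Dyck paths that takes this distance to the
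  height.  The recursively defined map $\widehat\Theta$ has this
  property.
\end{remark}

\section{The global dimension of sincere Nakayama algebras}
\label{sec:sincere}

A Nakayama algebra $A$ with $n$ simple modules is sincere if and only
if $c_x\ge n$ for all~$x$.  We extend $c_x$ periodically to all
integers, so that $[x+n,y+n)=[x,y)$ and \eqref{eq:syzygy} remains
valid.

Suppose that $n$ occurs exactly once in the Kupisch series, and rotate
the series so that $c_0=n$.  The numbers $a_i=c_{i+1}-n+1$ satisfy
$a_{i+1}+1\ge a_i\ge2$ for $0\le i<n-1$, and $a_{n-1}=1$.  In the
conventions of~\cite{KMMRS}, they form the area sequence of a Dyck
path of semilength $n-1$, the \Dfn{associated Dyck path}.  Its bounce
points are $b_0=0$ and $b_{t+1}=b_t+a_{b_t}-1$, and its \Dfn{bounce
count} is the least $d$ with $b_d=n-1$.

\begin{proof}[Proof of Theorem~\ref{thm:sincere}]
  The map $h(x)=f_A(x)-n$ is weakly increasing and satisfies
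  $h(x+n)=h(x)+n$.  Its fixed points are the $x$ with $c_x=n$.
  Applying~\eqref{eq:syzygy} twice, we find that
  \begin{equation}\label{eq:h}
    \Omega^2[x,y)=[h(x),h(y))\qquad\text{whenever $y-x<c_x$.}
  \end{equation}

  Suppose that $h$ has no fixed point, so that $c_x>n$ for all~$x$.
  For each~$t$, the numbers $h^t(x+1)-h^t(x)$ with $0\le x<n$ are
  non-negative and have sum~$n$.  Thus \eqref{eq:h} applies at every
  stage and gives $\Omega^{2t}S_x=[h^t(x),h^t(x+1))$.  For each $t$ one
  of these modules is non-zero, so the global dimension is infinite.

  Suppose that $h$ has fixed points $x<y<x+n$.  Then $[x,y)$ is its own
  second syzygy by~\eqref{eq:h}, and again the global dimension is
  infinite.

  In the remaining case we may assume that $h(0)=0$, $h(n)=n$, and
  $h(x)>x$ for $0<x<n$.  Since $b_{t+1}+1=h(b_t+1)$, we have
  $h^t(1)=b_t+1$.  This is less than $n$ for $t<d$ and equal to $n$ for
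  $t=d$.  By~\eqref{eq:h}, the module $\Omega^{2d}S_0$ is the
  projective module $[0,n)$, so $\pdim S_0=2d$.  For $0<x<n$ we have
  $1\le h^t(x)\le h^t(x+1)\le n$ for all~$t$, so \eqref{eq:h} applies
  at every stage.  As $h^d(x)\ge h^d(1)=n$, it gives
  $\Omega^{2d}S_x=0$.  Hence $\gldim(A)=2d$.
\end{proof}

\end{document}
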